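# Double Elliptic Integrable Systems for Reduced Root Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** For any reduced irreducible root system of rank $r$ we construct $r$ commuting, algebraically independent, Weyl group invariant difference operators with elliptic coefficients. The operators are power series in a second elliptic parameter $w$. Their classical limits converge to functions in involution on an abelian variety of dimension $2r$. Minuscule coweights give operators in closed form, which in type $A$ are the Hamiltonians of Koroteev and Shakirov.

## Introduction

Our aim is to construct, for every reduced irreducible root system, a quantum integrable system which is elliptic both in coordinates and in momenta.

The elliptic Ruijsenaars system [Ru] is trigonometric in momenta. Its analogues for all root systems are due to Cherednik [C] and to Komori and Hikami [KH]. Double elliptic systems were proposed in [BMMM], [FGNR] and related to abelian surfaces in [BH]. Koroteev and Shakirov [KS] wrote down quantum Hamiltonians of type $A$ and conjectured that they commute. A determinant formula for these Hamiltonians is given in [GZ], and classical integrability of their degenerations is the subject of [Z]. A proof of the conjecture for generic parameters has recently appeared in [Ko, Theorem 1.17], see also [ECF]. All this concerns type $A$. To our knowledge, the existence of such operators for other root systems has been open.

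In this paper we define a commutative algebra of difference operators for any reduced irreducible root system and show that it has the right number of generators, see Theorems 2.1–2.3. Double ellipticity is established in Theorem 2.4. It rests on Theorem 7.1, a double elliptic analogue of Looijenga's theorem on invariant theta functions [L]. In type $A$ the corresponding geometry is the Lagrangian fibration of a generalized Kummer variety [G].

The method resembles the highest weight theory of the small elliptic quantum group of Tarasov and Varchenko [TV]. There the scalars are functions of a dynamical variable, a highest weight is accompanied by a multiplicative cocycle, and finite objects are cut out of infinite triangular ones by calculations in rank one. We work with the Hamiltonians themselves, so that no quantum group is needed. A multiplicative cocycle gives the leading terms, a triangular series extends them to a commutative algebra, and calculations in rank one single out its Weyl group invariant part.

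Several ideas are borrowed. Our defining conditions are a twisted version of Chalykh's quasi-invariance conditions [Ch]. Descriptions of operator algebras by conditions along root hyperplanes go back to [GKV] and, in the elliptic double affine case, to [Ra]. The local interpolation problem is solved by the equivariant cohomology of Hessenberg varieties [DPS], [Ki], [GKM].

We treat a single coupling constant, common to all roots. As in [KS], the quantum operators are formal in $w$. Convergence is proved only for their classical limits.

The results are stated in Section 2. Section 3 deals with rank one. The triangular series is constructed in Section 4, and the invariant operators in Section 5. Sections 6 and 7 are devoted to the classical limit. The Appendix contains the interpolation lemma.

## 1. Basic notation

Let $\theta(u)$ be the odd Jacobi theta function with modulus $\tau$. It has simple zeros on $\mathbb Z+\tau\mathbb Z$, and $\theta(u+1)=-\theta(u)$, $\theta(u+\tau)=-e^{-2\pi iu-\pi i\tau}\theta(u)$.

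Let $R$ be a reduced irreducible root system of rank $r$ in a Euclidean space $\mathfrak h_{\mathbb R}$ with complexification $\mathfrak h$. Let $W$ be the Weyl group. We write $x_\alpha=(\alpha,x)$ and $x^2=(x,x)$, and assume that $\alpha^2=2$ for long roots. Set $d_\alpha=2/\alpha^2$ and $\alpha^\vee=d_\alpha\alpha$. We have $\sum_{\alpha>0}x_\alpha x'_\alpha=h^\vee(x,x')$, where $h^\vee$ is the dual Coxeter number.

Denote by $Q$ the *coroot* lattice and by $P$ the *coweight* lattice, and set $\Lambda=P+\tau P$. Let $\varpi_1,\dots,\varpi_r$ be the fundamental coweights, $\tilde\alpha$ the highest root, and $m_i=(\tilde\alpha,\varpi_i)$. Set $\Delta(x)=\prod_{\alpha>0}\theta(x_\alpha)$.

Fix a coupling $\eta$ and a step $\gamma$ such that $1,\tau,\eta,\gamma$ are linearly independent over $\mathbb Q$. A *mirror* is a hyperplane $x_\alpha=e$ with $e\in\mathbb Z+\tau\mathbb Z+\eta\mathbb Z+\gamma\mathbb Z$. It is an *$\alpha$-mirror* if $e\in\eta\mathbb Z+\gamma\mathbb Z$. Let $\mathrm{Fun}$ be the ring of meromorphic functions on $\mathfrak h$ with poles only on mirrors. Let $\mathcal O_\alpha\subset\mathrm{Fun}$ consist of the functions without poles along $\alpha$-mirrors. Every mirror is a $\Lambda$-translate of an $\alpha$-mirror for some $\alpha>0$. Hence

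$$\text{a }\Lambda\text{-periodic function which lies in all the rings }\mathcal O_\alpha\text{ is constant.}\tag{1.1}$$

Let $\hat P=\mathbb Z\times P$. For $\kappa=(n,\nu)\in\hat P$ set $T^\kappa=w^nT^\nu$, where $w$ is a central variable and $T^\nu f(x)=f(x+\gamma\nu)T^\nu$. For an affine root $a=\alpha+l\delta$, with $\alpha\in R$ and $l\in\mathbb Z$, set

$$a(x)=x_\alpha+l(\gamma-\eta),\qquad s_ax=x-a(x)\alpha^\vee,\qquad \check a=(ld_\alpha,-\alpha^\vee)\in\hat P,\qquad t_a=T^{\check a}.$$

Let $\Phi=\{\alpha,\ \delta-\alpha\mid\alpha>0\}$. For $\alpha>0$ let $N_\alpha$ be the monoid generated by the two vectors $\check a$ with $a\in\{\alpha,\delta-\alpha\}$. Let $\Gamma=\sum_{\alpha>0}N_\alpha$.

Choose $\xi\in\mathfrak h_{\mathbb R}$ with $0<\xi_\alpha<1$ for all $\alpha>0$, such that the *height* $\operatorname{ht}(n,\nu)=n-(\xi,\nu)$ is injective on $\hat P$. The height is positive on $\Gamma\setminus0$.

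Denote by $\mathcal D$ the algebra of series $X=\sum_\kappa X_\kappa(x)T^\kappa$, $X_\kappa\in\mathrm{Fun}$, supported in finitely many translates of $\Gamma$. Let $\mathcal D(\mathcal O_\alpha)$ be the subalgebra of series with coefficients in $\mathcal O_\alpha$. The *leading term* of $X$ is its nonzero term of least height. Say that $X$ *starts with* $fT^\kappa$ if it is supported in $\kappa+\Gamma$ and $X_\kappa=f$.

For $\kappa=(n,\nu)$ set

$$A_\kappa(x)=A_\nu(x)=\prod_{\alpha>0}\ \prod_{i=0}^{\nu_\alpha-1}\frac{\theta(x_\alpha+\eta+i\gamma)}{\theta(x_\alpha+i\gamma)},\qquad S^\kappa=A_\kappa T^\kappa,$$

where $\prod_{i=0}^{k-1}c_i=\prod_{i=k}^{-1}c_i^{-1}$ for $k<0$. The functions $A_\nu$ form a multiplicative cocycle in the sense of [TV]: $A_{\nu+\mu}(x)=A_\nu(x)A_\mu(x+\gamma\nu)$. Therefore $S^\kappa S^{\kappa'}=S^{\kappa+\kappa'}$.

For $\omega=\beta'+\tau\beta$ with $\beta,\beta'\in\mathfrak h_{\mathbb R}$, define an automorphism of the algebra of series with meromorphic coefficients by

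$$\vartheta_\omega:\ f(x)w^nT^\nu\mapsto e^{2\pi ih^\vee\eta(\beta,\nu)}f(x+\omega)\,w^nT^\nu .$$

For $\omega\in\Lambda$ it fixes every $S^\kappa$. Call $X$ *periodic* if all the ratios $X_\kappa/A_\kappa$ are $\Lambda$-periodic. Equivalently, $\vartheta_\omega X=X$ for all $\omega\in\Lambda$.

Given an integer $m$, the *level*, set

$$\langle\kappa,a\rangle=\nu_\alpha+lm,\qquad s_a\kappa=\kappa+\langle\kappa,a\rangle\,\check a,\qquad\text{for }\kappa=(n,\nu),\ a=\alpha+l\delta.\tag{1.2}$$

The reflections with $l=0$ give the action $g(n,\nu)=(n,g\nu)$ of $W$. For $m>0$ we get an action of the affine Weyl group $\hat W=W\ltimes Q$, in which $\nu/m$ moves in the standard way and $n-\nu^2/2m$ is fixed.

For either group call $\kappa$ *dominant* if $\langle\kappa,a\rangle\ge0$ for all its simple roots $a$. Any $\kappa$ is taken to a unique dominant $\kappa^+$ by simple reflections which lower the height, so $\kappa\in\kappa^++\Gamma$. The stabilizer of $\kappa^+$ is generated by simple reflections.

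## 2. Double elliptic algebra

Say that a series $Y$ is *quasi-invariant at* $a\in\Phi$ if

$$\text{all coefficients of }(1-t_a^{\,j})\,Y\text{ vanish on the hyperplane }a(x)=j\gamma,\qquad j=1,2,\dots\tag{2.1}$$

For $\alpha>0$ let $\mathcal N_\alpha$ be the set of $Y\in\mathcal D(\mathcal O_\alpha)$ which are quasi-invariant at $\alpha$ and at $\delta-\alpha$. It is a right ideal of $\mathcal D(\mathcal O_\alpha)$. Set

$$\mathcal C=\{X\in\mathcal D\mid X\text{ is periodic and }X\mathcal N_\alpha\subset\mathcal N_\alpha\text{ for all }\alpha>0\}.$$

A series is *$W$-invariant* if $X_{g\kappa}(gx)=X_\kappa(x)$ for all $g\in W$. The *double elliptic algebra* $\mathcal A$ consists of the $W$-invariant elements of $\mathcal C$ which contain no negative powers of $w$.

The height is bounded below on the support of any element of $\mathcal D$. Thus an element of $\mathcal A$ is a power series in $w$ whose coefficients are finite difference operators.

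**Theorem 2.1.** *The algebra $\mathcal C$ is commutative. For any $\kappa\in\hat P$ it contains an element starting with $S^\kappa$.*

The theorem is proved in Section 4.

**Theorem 2.2.** a) *For any dominant coweight $\lambda$ the algebra $\mathcal A$ contains an element with leading term $A_\lambda T^\lambda$.*

b) *Let $H_1,\dots,H_r\in\mathcal A$ be such elements for $\lambda=\varpi_1,\dots,\varpi_r$. They commute and are algebraically independent modulo $w$. Every element of $\mathcal A$ has the form $\sum_{n\ge0}w^np_n(H_1,\dots,H_r)$ with complex polynomials $p_n$.*

If $\lambda$ is zero or a dominant minuscule coweight, set

$$D_\lambda=\sum_{\nu\in\lambda+Q}w^{(\nu^2-\lambda^2)/2}\,\Delta(x+\eta\nu)\,T^\nu .$$

This series is supported on the level one orbit of $(0,\lambda)$, so it lies in $\mathcal D$.

**Theorem 2.3.** *For any dominant minuscule coweight $\lambda$ we have $D_0^{-1}D_\lambda\in\mathcal A$.*

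Theorems 2.2 and 2.3 are proved in Section 5. At $w=0$ the operator $D_0^{-1}D_\lambda$ becomes the elliptic Ruijsenaars operator

$$\sum_{\nu\in W\lambda}\ \prod_{\alpha\in R,\ \nu_\alpha=1}\frac{\theta(x_\alpha+\eta)}{\theta(x_\alpha)}\;T^\nu .$$

**Example.** For $R=A_{N-1}$ the operators $D_0^{-1}D_{\varpi_i}$ are the Hamiltonians of [KS], up to signs and powers of the total shift.

**Example.** For $R=B_r$ we have $\Delta=\prod_i\theta(x_i)\prod_{i<j}\theta(x_i-x_j)\theta(x_i+x_j)$. The sums in $D_0$ and $D_{\varpi_1}$ run over the vectors of $\mathbb Z^r$ with even and odd sum of coordinates, respectively. Theorem 2.2 supplies the other $r-1$ integrals of $D_0^{-1}D_{\varpi_1}$.

The *classical limit* of a series is obtained by setting $\gamma=0$ in the coefficients and replacing $T^\nu$ by $e^{2\pi i(\nu,y)}$, $y\in\mathfrak h$. For $w=e^{2\pi i\sigma}$ let $\Omega\subset\mathfrak h\oplus\mathfrak h$ be the group generated by the vectors

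$$(\beta,0),\ (\tau\beta,h^\vee\eta\beta)\ \text{ for }\beta\in P,\qquad(0,\alpha),\ (\eta\alpha^\vee,\sigma\alpha^\vee)\ \text{ for }\alpha\in R .$$

For small $|w|$ the quotient $(\mathfrak h\oplus\mathfrak h)/\Omega$ is an abelian variety. It is isogenous to the $r$-th power of the abelian surface with period matrix $\begin{pmatrix}\tau&\eta\\ \eta&\sigma/h^\vee\end{pmatrix}$.

**Theorem 2.4.** *The operators $H_1,\dots,H_r$ can be chosen, for all $\gamma$ outside a countable set, so that the following holds.*

a) *Their coefficients are meromorphic in $(x,\gamma)$ and have no pole along $\gamma=0$.*

b) *The classical limit of $H_i$ is the Taylor series in $w$ of a ratio $F_i/F_0^{m_i}$, where $F_0,\dots,F_r$ are holomorphic in $(x,y,w)$ for small $|w|$.*

c) *For small $w\ne0$ these ratios are $\Omega$-periodic, functionally independent, and in involution for the form $(dy\wedge dx)$.*

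The theorem is proved in Section 7.

## 3. Algebras of rank one

In this section we fix $\alpha>0$ and write $u=x_\alpha$, $s=s_\alpha$, $d=d_\alpha$, $c=\gamma-\eta$. Let

$$G_\alpha(x)=G(u)=\frac1{\boldsymbol\Gamma(1-u/\gamma)\,\boldsymbol\Gamma\bigl((u+\eta)/\gamma\bigr)},$$

where $\boldsymbol\Gamma$ is Euler's function. The zeros of $G_\alpha$ are simple. They are the hyperplanes $a(x)=j\gamma$ with $a\in\{\alpha,\delta-\alpha\}$ and $j\ge1$. We have

$$\frac{G_\alpha(x)}{G_\alpha(x+\gamma\nu)}=\pm\prod_{i=0}^{\nu_\alpha-1}\frac{u+\eta+i\gamma}{u+i\gamma}=A_\nu\cdot(\text{a unit of }\mathcal O_\alpha).\tag{3.1}$$

**Lemma 3.1.** a) *The ideal $\mathcal N_\alpha$ contains a series $U_\alpha=\sum_{p,q\ge0}U_{pq}(u)\,t_\alpha^p\,t_{\delta-\alpha}^q$, where $U_{00}=G$ and the entire functions $U_{pq}$ do not depend on $\alpha$.*

b) *If $U\in\mathcal N_\alpha$ starts with $G_\alpha$, then $\mathcal N_\alpha=U\,\mathcal D(\mathcal O_\alpha)$.*

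*Proof.* Conditions (2.1) read

$$U_{pq}(j\gamma)=U_{p-j,q}(-j\gamma),\qquad U_{pq}(c-j\gamma)=U_{p,q-j}(c+j\gamma),\qquad j\ge1 .$$

For given $p,q$ only finitely many right hand sides are nonzero. So we can take for $U_{pq}$ the product of $G$ and a suitable rational function. This proves a).

By (2.1) the leading coefficient of any $Y\in\mathcal N_\alpha$ is divisible by $G_\alpha$ in $\mathcal O_\alpha$. Hence it can be removed by subtracting $UfT^\kappa$ with $f\in\mathcal O_\alpha$. Iterating we get b). $\square$

Let $\mathcal B_\alpha$ be the algebra of series $U_\alpha YU_\alpha^{-1}$, where $Y\in\mathcal D(\mathcal O_\alpha)$ is supported in finitely many translates of $N_\alpha$. Call a formal series *$\alpha$-admissible* if on every set $\kappa-N_\alpha$ its coefficients agree with those of some element of $\mathcal B_\alpha$.

**Lemma 3.2.** a) *An element $X\in\mathcal D$ satisfies $X\mathcal N_\alpha\subset\mathcal N_\alpha$ if and only if it is $\alpha$-admissible.*

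b) *If an $\alpha$-admissible series $X$ vanishes on $(\kappa-N_\alpha)\setminus\{\kappa\}$, then $X_\kappa\in A_\kappa\mathcal O_\alpha$.*

*Proof.* By Lemma 3.1, $X$ preserves $\mathcal N_\alpha$ if and only if $U_\alpha^{-1}XU_\alpha\in\mathcal D(\mathcal O_\alpha)$. The coefficients of $X$ and of $U_\alpha^{-1}XU_\alpha$ on $\kappa-N_\alpha$ determine each other, which gives a). In b) the coefficient of $U_\alpha^{-1}XU_\alpha$ at $\kappa=(n,\nu)$ equals $X_\kappa(x)G_\alpha(x+\gamma\nu)/G_\alpha(x)$, and we apply (3.1). $\square$

For $f\in\mathcal O_\alpha$ with $f(sx)=-f(x)$, and for $\nu\in P$ with $\nu_\alpha\in\{0,1\}$, set

$$L_\nu[f]=\sum_{\mu\in\nu+\mathbb Z\alpha^\vee}w^{(\mu^2-\nu^2)/2}f(x+\eta\mu)\,T^\mu,\qquad E=L_0[u].$$

The series $L_\nu[f]$ is supported in $(0,\nu)+N_\alpha$, and $E=u+O(w)$.

**Lemma 3.3.** *The series $E^{-1}L_\nu[f]$ is $s$-invariant and belongs to $\mathcal B_\alpha$.*

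*Proof.* Both $E$ and $L=L_\nu[f]$ are power series in $w$ with finite coefficients, and both change sign under $s$. This gives the invariance. It remains to show that $E^{-1}L$ preserves $\mathcal N_\alpha$.

For a series $Y$ introduce the formal sum of points $Y[x]=\sum Y_{(n,\mu)}(x)\,w^n\,[x+\gamma\mu]$. Then $(T^\mu Y)[x]=Y[x+\gamma\mu]$.

Quasi-invariance at $\alpha$ means that $Y[sx]=Y[x]$ for $u\in\gamma\mathbb Z$. In this case the substitution $\mu\to s\mu$ gives $(LY)[sx]=-(LY)[x]$ for $u\in\gamma\mathbb Z$. In particular, $LY$ vanishes at $u=0$. Thus $u^{-1}L$ preserves the space of elements of $\mathcal D(\mathcal O_\alpha)$ which are quasi-invariant at $\alpha$. Since $u^{-1}E=1+O(w)$, so does $E^{-1}L=(u^{-1}E)^{-1}u^{-1}L$.

Now let $a=\delta-\alpha$. Take $x_0$ with $a(x_0)=0$ which lies on no other mirror, and consider functions $Y[x]$ on $x_0+\gamma P$. Write $a(x)=j\gamma$ and $s'x=sx-\eta\alpha^\vee$. Call $Y$ *even* or *odd* if, respectively,

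$$Y[x]=w^{jd}\,Y[s_ax]\qquad\text{or}\qquad Y[x]=-w^{(j-1)d}\,Y[s'x]$$

for all $x$. Quasi-invariance at $a$ means that $Y$ is even for all such $x_0$. For $\mu'=s\mu+\alpha^\vee$ we have

$$s_a(x+\gamma\mu)=s'x+\gamma\mu',\qquad s(x+\eta\mu)=s'x+\eta\mu',\qquad(\mu'^2-\mu^2)/2=d(1-\mu_\alpha).$$

Also $a(x+\gamma\mu)=(j-\mu_\alpha)\gamma$. Hence $L$ and $E$ send even functions to odd ones.

Let $Y\in\mathcal N_\alpha$ and $X=E^{-1}LY$. Write $X=X'+X''$ on $x_0+\gamma P$, where $X'$ is even and $X''$ vanishes for $j\le0$. Then $EX''$ is odd.

Suppose that $X''\ne0$, and let $w^n$ be the lowest power occurring in its values. Since $u\ne0$ on $x_0+\gamma P$, this is also the lowest power in $EX''$, and it occurs at a point with $j\ge1$. For $j>1$ this contradicts oddness. For $j=1$ we have $s'x=x$, so an odd function vanishes there. Therefore $X$ is even. $\square$

Fix $\varepsilon\in P$ with $\varepsilon_\alpha=1$ and set $K=E^{-1}L_\varepsilon[u]$. This series starts with $u^{-1}(u+\eta)T^\varepsilon$, so it is invertible in $\mathcal B_\alpha$ by (3.1). If $\mu_\alpha=0$, then $T^\mu=E^{-1}L_\mu[u]$.

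Any $\varphi\in\mathcal O_\alpha$ can be written as $\varphi_0+(u+\eta)^2\varphi_1$ with $s$-invariant $\varphi_0,\varphi_1\in\mathcal O_\alpha$. Namely, $\varphi_1=(\varphi-\varphi\circ s)/4\eta u$. For $\kappa=(n,\nu)$ and $k=\nu_\alpha$ set

$$B_\kappa[\varphi]=w^n\bigl(E^{-1}L_0[u\varphi_0]\,K+E^{-1}L_0[u\varphi_1]\,E^{-1}L_\varepsilon[u^3]\bigr)K^{k-1}\,T^{\nu-k\varepsilon}.\tag{3.2}$$

Lemma 3.3 implies the following statement.

**Corollary 3.4.** *The series $B_\kappa[\varphi]$ lies in $\mathcal B_\alpha$ and is supported in $\kappa+N_\alpha$. Its coefficient at $\kappa$ is*

$$\varphi\prod_{i=0}^{k-1}\frac{u+\eta+i\gamma}{u+i\gamma}.$$

*It is $s$-invariant if $k\ge1$. If $k=0$ and $\varphi$ is $s$-invariant, then $E^{-1}L_0[u\varphi]\,T^\kappa$ is an $s$-invariant element of $\mathcal B_\alpha$ supported in $\kappa+N_\alpha$ with the same coefficient at $\kappa$.*

## 4. Dressing operator

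**Theorem 4.1.** *There are a series $V\in\mathcal D$ starting with $1$ and additive maps $\chi_\kappa:\Lambda\to\mathbb C$, $\kappa\in\Gamma\setminus0$, such that for all $\omega\in\Lambda$ and $\alpha>0$*

$$\vartheta_\omega(V)\,G_\alpha\in\mathcal N_\alpha,\tag{4.1}$$

$$\vartheta_\omega(V)=V\exp\Bigl(\sum_\kappa\chi_\kappa(\omega)S^\kappa\Bigr).\tag{4.2}$$

*Proof.* Write $V=\sum_{\kappa\in\Gamma}v_\kappa S^\kappa$ with $v_0=1$. We construct $v_\kappa$ and $\chi_\kappa$, assuming that (4.1) and (4.2) hold in all smaller heights.

*Polar parts.* By (3.1) the coefficient of $VG_\alpha$ at $\kappa$ equals $v_\kappa G_\alpha$ times a unit of $\mathcal O_\alpha$. So condition (4.1) for $\omega=0$ prescribes the polar parts of $v_\kappa$ along the $\alpha$-mirrors. The poles must be simple and lie on the hyperplanes $a(x)=j\gamma$ with $a\in\{\alpha,\delta-\alpha\}$, $j\ge1$. The residue is determined by $v_{\kappa-j\check a}$, and is zero for large $j$.

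If $\omega\in\mathfrak h$ and $\omega_\alpha=0$, then $\vartheta_\omega$ fixes $G_\alpha$, $t_\alpha$, $t_{\delta-\alpha}$ and preserves each $\alpha$-mirror. Hence the regularity of $\vartheta_\omega(V)G_\alpha$ along the $\alpha$-mirrors and its quasi-invariance depend only on $\omega_\alpha$. Thus (4.1) prescribes polar parts of $v_\kappa$ along a locally finite family of mirrors, and regularity elsewhere.

*Local solvability.* Let $x_0\in\mathfrak h$. Let $R'$ be the root system formed by the roots whose mirrors pass through $x_0$. Since $1,\tau,\eta,\gamma$ are independent over $\mathbb Q$, there are $\omega\in\mathfrak h$ and $\zeta,\mu\in\mathfrak h_{\mathbb R}$ such that for all $\alpha\in R'$

$$(\alpha,x_0)=\omega_\alpha-(\gamma-\eta)\zeta_\alpha+\gamma\mu_\alpha,\qquad\omega_\alpha\in\mathbb Z+\tau\mathbb Z,\quad\zeta_\alpha,\mu_\alpha\in\mathbb Z .$$

Set $x_1=x_0-\omega$, $\rho=\xi+\zeta$ and $b_\alpha=\alpha+\zeta_\alpha\delta$. Then $b_\alpha(x_1)=\gamma\mu_\alpha$ and $\rho_\alpha\ne0$ for $\alpha\in R'$. Moreover, $b_\alpha\in\Phi$ exactly when $\alpha$ belongs to

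$$I=\{\alpha\in R'\mid0<\rho_\alpha<1\}.$$

Set

$$Y=\vartheta_\omega(V)\prod_{\alpha\in I}\boldsymbol\Gamma\bigl(1-b_\alpha(x)/\gamma\bigr)^{-1}.$$

For a positive root $\alpha\in R'$, the ratio of this product to $G_\alpha$ has neither a zero nor a pole along the $\alpha$-mirrors meeting $x_1+\gamma P$. Therefore, along the mirrors meeting $x_0+\gamma P$, conditions (4.1) say that $Y$ is holomorphic near the points of $x_1+\gamma P$ and quasi-invariant there at all $b_\alpha$, $\alpha\in I$.

For $g$ in the Weyl group $W'$ of $R'$ set

$$\nu_g=g\mu-\mu\in Q,\qquad t_g=w^{-(\zeta,\nu_g)}T^{\nu_g},\qquad\psi_g(h)=(t_gY)_\kappa(x_1+gh).$$

The monomial $t_g$ has height $(\rho,\mu)-(\rho,g\mu)$. So for $(\rho,g\mu)<(\rho,\mu)$ the germ $\psi_g$ at $h=0$ is already defined and holomorphic.

If $\alpha\in I$ and $j=(\alpha,g\mu)$, then $t_{s_\alpha g}=t_g\,t_{b_\alpha}^{\,j}$. For $j\ne0$ the quasi-invariance condition therefore takes the form

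$$\psi_g(h)=\psi_{s_\alpha g}(h)\quad\text{for }(\alpha,gh)=0,$$

and for $j=0$ this equality is trivial. By the induction assumption it holds whenever both germs are already defined.

Lemma A.1 now gives a holomorphic germ $\psi_1$ which agrees with $\psi_{s_\alpha}$ on $h_\alpha=0$ for all $\alpha\in I$ with $\mu_\alpha>0$. These are exactly the conditions on $Y_\kappa$ near $x_1$. So the prescribed polar parts are realized near $x_0$. The additive Cousin problem on $\mathfrak h$ is solvable, hence they are realized by a function $v_\kappa\in\mathrm{Fun}$.

*Periodicity.* Let $\phi_\omega$ be the exponential in (4.2), with the sum taken over the heights smaller than $\operatorname{ht}\kappa$. Then $\phi_{\omega+\omega'}=\phi_\omega\phi_{\omega'}$. The series $\vartheta_\omega V$ and $V\phi_\omega$ satisfy (4.1) up to and including the index $\kappa$. For the second series this follows from (3.1). They agree in smaller heights. Hence

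$$\vartheta_\omega V=V\phi_\omega+c_\omega(x)S^\kappa+\text{terms of greater height}$$

with entire functions $c_\omega$, and $c_{\omega+\omega'}(x)=c_\omega(x)+c_{\omega'}(x+\omega)$.

For the torus $\mathfrak h/\Lambda$ the map $\operatorname{Hom}(\Lambda,\mathbb C)\to H^1(\mathfrak h/\Lambda,\mathcal O)=H^1(\Lambda,\mathcal O(\mathfrak h))$ is surjective [M, §§1–2]. Thus

$$c_\omega(x)=\chi_\kappa(\omega)+b(x+\omega)-b(x)$$

with an additive map $\chi_\kappa$ and an entire function $b$. Replacing $v_\kappa$ by $v_\kappa-b$ we complete the induction step. $\square$

*Proof of Theorem 2.1.* The series $VS^\kappa V^{-1}$ starts with $S^\kappa$, and it is periodic by (4.2). By Lemma 3.1 we have $\mathcal N_\alpha=VG_\alpha\,\mathcal D(\mathcal O_\alpha)$. By (3.1) we have $G_\alpha^{-1}S^\kappa G_\alpha\in\mathcal D(\mathcal O_\alpha)$. Hence $VS^\kappa V^{-1}\in\mathcal C$.

By Lemma 3.2 and (1.1) the leading term of any nonzero $X\in\mathcal C$ is a constant multiple of some $S^\kappa$. Removing leading terms successively we get $X=V\bigl(\sum c_\kappa S^\kappa\bigr)V^{-1}$ with constants $c_\kappa$. All such series commute. $\square$

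## 5. Weyl group invariants

The next argument is used twice, so we list what it requires. In this section the group is $W$ and $J$ is the set of its simple roots. In Section 7 the group is $\hat W$, and $J$ also contains $\delta-\tilde\alpha$. For $a\in J$ let $|a|$ be the positive root such that $a\in\{|a|,\delta-|a|\}$.

- **(A)** If an $\alpha$-admissible series $X$ vanishes on $(\kappa-N_\alpha)\setminus\{\kappa\}$, then $X_\kappa\in A_\kappa\mathcal O_\alpha$.
- **(B)** For each $\kappa$ we are given a periodic series $Z_\kappa$ which starts with $A_\kappa T^\kappa$ and is $\alpha$-admissible for all $\alpha>0$.
- **(C)** For $a\in J$ the reflection $s_a$ preserves periodicity and fixes $A_\kappa T^\kappa$ if $\langle\kappa,a\rangle=0$. There is a permutation $\alpha\mapsto\alpha'$ of the positive roots other than $|a|$ such that $s_a\mathcal B_\alpha=\mathcal B_{\alpha'}$ and $s_a(\kappa-N_\alpha)=s_a\kappa-N_{\alpha'}$.
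- **(D)** Let $a\in J$, $\alpha=|a|$ and $f\in A_\kappa\mathcal O_\alpha$. Suppose that $\langle\kappa,a\rangle>0$, or that $\langle\kappa,a\rangle=0$ and $s_a$ fixes $fT^\kappa$. Then $\mathcal B_\alpha$ contains an $s_a$-invariant element supported in $\kappa+N_\alpha$ with coefficient $f$ at $\kappa$.

For the group $W$, properties (A), (B), (D) follow from Lemma 3.2, Theorem 2.1 and Corollary 3.4. Property (C) holds because a simple reflection permutes the other positive roots.

**Proposition 5.1.** *Let $X\in\mathcal D$ be periodic and $\alpha$-admissible for all $\alpha>0$. Then there are constants $c_\kappa$, indexed by the nondominant $\kappa\in\operatorname{supp}X+\Gamma$, such that $X+\sum c_\kappa Z_\kappa$ is invariant.*

*Proof.* We run through $\kappa\in\operatorname{supp}X+\Gamma$ in the order of increasing height, and correct $X$ so as to obtain

$$(X-s_aX)_\kappa=0\qquad\text{for all }a\in J\text{ with }\langle\kappa,a\rangle\le0.\tag{5.1}$$

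For $\kappa$ outside this set both terms vanish. Assume (5.1) in all heights smaller than $\operatorname{ht}\kappa$. Then $(X-s_aX)_{\kappa'}=0$ whenever both $\kappa'$ and $s_a\kappa'$ are lower than $\kappa$.

Fix $a\in J$ with $\langle\kappa,a\rangle\le0$ and set $f=(X-s_aX)_\kappa$. We claim that $f\in A_\kappa\mathcal O_\alpha$ for every $\alpha>0$. Write $M=(\kappa-N_\alpha)\setminus\{\kappa\}$.

Let $\alpha\ne|a|$. By (C) the series $X-s_aX$ is $\alpha$-admissible. For $\kappa'\in M$ we have $\operatorname{ht}s_a\kappa'<\operatorname{ht}s_a\kappa\le\operatorname{ht}\kappa$. So this series vanishes on $M$, and (A) gives the claim.

Let $\alpha=|a|$. Subtracting an $s_a$-invariant element of $\mathcal B_\alpha$ from $X$ does not change $X-s_aX$. Let $\kappa'$ be the lowest point of $M$ with $X_{\kappa'}\ne0$. If $\langle\kappa',a\rangle<0$, then $s_a\kappa'$ is a lower point of $M$, and (5.1) gives $X_{\kappa'}=0$. Hence $\langle\kappa',a\rangle\ge0$, and by (A), (5.1) and (D) the term at $\kappa'$ can be removed by such a subtraction.

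Finitely many subtractions give a series $X'$ vanishing on $M$. By (A) we have $X'_\kappa\in A_\kappa\mathcal O_\alpha$. If $\langle\kappa,a\rangle<0$, then $s_a\kappa\in M$ and $f=X'_\kappa$. If $\langle\kappa,a\rangle=0$, then $f\in A_\kappa\mathcal O_\alpha$ because $s_a$ fixes $A_\kappa T^\kappa$ and preserves $\mathcal O_\alpha$. The claim is proved.

By (1.1) we conclude that $f=cA_\kappa$ with a constant $c$. If $\langle\kappa,a\rangle=0$, then $fT^\kappa$ changes sign under $s_a$, so $c=0$ by (C). Thus (5.1) holds automatically for dominant $\kappa$.

Let $\kappa=g\kappa^+$ be nondominant. By the induction assumption the term of $X$ at $\kappa^+$ is fixed by the stabilizer of $\kappa^+$, and $(s_aX)_\kappa=(gX)_\kappa$ for every $a\in J$ with $\langle\kappa,a\rangle<0$. So $c$ is the same for all these $a$. Replacing $X$ by $X-cZ_\kappa$ we obtain (5.1). $\square$

*Proof of Theorem 2.2.* Claim a) is Proposition 5.1 for $X=Z_{(0,\lambda)}$. The operators $H_i$ commute by Theorem 2.1. Modulo $w$, distinct monomials in them have distinct leading terms $A_\lambda T^\lambda$, so they are algebraically independent.

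Let $H\in\mathcal A$ be nonzero modulo $w$. By $W$-invariance, Lemma 3.2 and (1.1), the leading term of $H$ modulo $w$ is $cA_\lambda T^\lambda$ with $\lambda$ dominant and $c$ constant. Subtract the corresponding monomial in the $H_i$. Only finitely many dominant $\mu$ satisfy $(\xi,\mu)<(\xi,\lambda)$, so after finitely many steps the remainder lies in $w\mathcal A$. Divide it by $w$ and repeat. $\square$

*Proof of Theorem 2.3.* The series $\Delta^{-1}D_0$ and $\Delta^{-1}D_\lambda$ are periodic and $W$-invariant, and $\Delta^{-1}D_0=1+O(w)$. So $D_0^{-1}D_\lambda$ is periodic and $W$-invariant. For any $\alpha>0$ we have

$$D_\lambda=\sum_{\nu\in\lambda+Q,\ \nu_\alpha\in\{0,1\}}w^{(\nu^2-\lambda^2)/2}L_\nu[\Delta],$$

and likewise for $D_0$. By Lemma 3.3 both $E^{-1}D_\lambda$ and $E^{-1}D_0$ preserve $\mathcal N_\alpha$. The second series starts with $\Delta/u$, a unit of $\mathcal O_\alpha$. So it is invertible in $U_\alpha\mathcal D(\mathcal O_\alpha)U_\alpha^{-1}$, and $D_0^{-1}D_\lambda$ preserves $\mathcal N_\alpha$. $\square$

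## 6. Classical limit

Now fix $\tau,\eta$ and let $\gamma$ vary. *Generic* means outside a countable set. We regard mirrors as hyperplanes in the space of pairs $(x,\gamma)$.

Call a meromorphic function of $(x,\gamma)$ *regular* if its poles lie on mirrors and on hyperplanes $\gamma=\mathrm{const}\ne0$. Let $\tilde{\mathcal O}_\alpha$ be the ring of regular functions without poles along $\alpha$-mirrors. A *regular family* is a series with regular coefficients. We say that it lies in $\mathcal C$ or in $\mathcal B_\alpha$ if it does so for generic $\gamma$.

The classical limit of a regular family $X$ is denoted by $X^\circ$. It is a series in commuting variables, for which we keep the notation $T^\kappa$. The rings $\mathcal D^\circ$ and $\mathcal O^\circ_\alpha$ are defined as in Section 1 with $\gamma=0$, and (1.1) holds for them. Restriction to $\gamma=0$ maps $\tilde{\mathcal O}_\alpha$ onto $\mathcal O_\alpha^\circ$.

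For $\varphi\in\tilde{\mathcal O}_\alpha$ formula (3.2) defines a regular family, whose limit depends only on $\varphi^\circ$. Let $\mathcal B^\circ_\alpha$ be the algebra of limits of regular families lying in $\mathcal B_\alpha$.

**Lemma 6.1.** a) *The elements of $\mathcal B_\alpha^\circ$ are the sums $\sum B_\kappa[\varphi_\kappa]^\circ$, where $\varphi_\kappa\in\mathcal O_\alpha^\circ$ and $\kappa$ runs over finitely many translates of $N_\alpha$.*

b) *If $X\in\mathcal B^\circ_\alpha$ vanishes on $(\kappa-N_\alpha)\setminus\{\kappa\}$, then $X_\kappa\in A_\kappa^\circ\mathcal O^\circ_\alpha$.*

c) *A regular family which is $\alpha$-admissible for generic $\gamma$ agrees on each set $\kappa-N_\alpha$ with a finite sum of series $B_{\kappa'}[\varphi]$, $\varphi\in\tilde{\mathcal O}_\alpha$.*

*Proof.* Take a regular family in $\mathcal B_\alpha$ and divide its leading coefficient by the rational function in (3.1). The quotient $\varphi$ is regular. By Lemma 3.2 it has no poles along $\alpha$-mirrors, so $\varphi\in\tilde{\mathcal O}_\alpha$. Subtracting $B_\kappa[\varphi]$ and iterating we expand the family as $\sum B_\kappa[\varphi_\kappa]$. Conversely, any such sum is a regular family in $\mathcal B_\alpha$. This proves a). The same subtraction on the set $\kappa-N_\alpha$ proves c).

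In b), induction on the height shows that $\varphi^\circ_{\kappa'}=0$ for all $\kappa'\in(\kappa-N_\alpha)\setminus\{\kappa\}$. The claim follows from Corollary 3.4 and (3.1). $\square$

**Proposition 6.2.** *For each $\kappa_0$ there is a regular family $Z_{\kappa_0}\in\mathcal C$ starting with $S^{\kappa_0}$.*

*Proof.* Let $\kappa\in\kappa_0+\Gamma$, $\kappa\ne\kappa_0$. Suppose that we have found regular coefficients in all heights below $\operatorname{ht}\kappa$, and that for generic $\gamma$ they are the initial coefficients of an element of $\mathcal C$ starting with $S^{\kappa_0}$.

As in Lemma 6.1, for each $\alpha>0$ choose a finite sum $X^\alpha$ of regular families $B_{\kappa'}[\varphi]$ with these coefficients on $(\kappa-N_\alpha)\setminus\{\kappa\}$. The next coefficient $vA_\kappa$ must satisfy

$$v\text{ is }\Lambda\text{-periodic},\qquad v-X^\alpha_\kappa/A_\kappa\in\mathcal O_\alpha\quad\text{for all }\alpha>0.\tag{6.1}$$

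For generic $\gamma$ a solution exists, and by (1.1) any two solutions differ by a constant. Hence, by Theorem 2.1, every solution extends the initial part of an element of $\mathcal C$.

By (3.2) the function $X^\alpha_\kappa/A_\kappa$ has poles along only finitely many $\alpha$-mirrors. So for a large $M$ the product of $v$ and

$$\prod_{\alpha>0}\ \prod_{|n|,|j|\le M}\theta(x_\alpha+n\eta+j\gamma)^M$$

lies in a finite-dimensional space of theta functions which does not depend on $\gamma$. Conditions (6.1) are linear equations on this space with coefficients meromorphic in $\gamma$. They are solvable for uncountably many $\gamma$, so they have a solution $v$ meromorphic in $\gamma$.

Suppose that $v$ has a pole of order $p>0$ along $\gamma=0$. Then $\gamma^p(v-X_\kappa^\alpha/A_\kappa)\in\tilde{\mathcal O}_\alpha$, and its limit is $(\gamma^pv)^\circ$ for every $\alpha$. By (1.1) this limit is a constant $c$. Replacing $v$ by $v-c\gamma^{-p}$ we lower the order of the pole. After finitely many steps $v$ is regular. $\square$

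Let $\mathcal C^\circ$ be the space of all sums $\sum c_\kappa Z_\kappa^\circ$, where the constants $c_\kappa$ are supported in finitely many translates of $\Gamma$. For regular families we have $[X,X']=\gamma\{X^\circ,X'^\circ\}+O(\gamma^2)$, where

$$\{fT^\nu,f'T^{\nu'}\}=(f\,\partial_\nu f'-f'\,\partial_{\nu'}f)\,T^{\nu+\nu'}.$$

This is the canonical Poisson bracket up to a constant factor. Theorem 2.1 gives

**Corollary 6.3.** *The elements of $\mathcal C^\circ$ are in involution.*

## 7. Invariant theta functions

In this section $\gamma=0$ unless stated otherwise, and we omit the sign $\circ$ at $L_\nu[f]$, $E$, $K$. Set $F_0=D_0^\circ$. Define the *level $m$ action* of $\hat W$ on formal series by

$$s_a\bigl(f(x)T^\kappa\bigr)=(-1)^mf(s_ax)\,T^{s_a\kappa},$$

with $s_a\kappa$ given by (1.2). Levels add under multiplication of monomials.

For $m>0$ the combination $x+\eta\nu/m$ transforms linearly. That is, if $a=\alpha+l\delta$ and $s_a(n,\nu)=(n',\nu')$, then

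$$s_ax+\eta\nu/m=s_\alpha(x+\eta\nu'/m).\tag{7.1}$$

Hence at level one $F_0$ is $\hat W$-invariant, and $L_\nu[f]$ is invariant under $s_\alpha$ and $s_{\delta-\alpha}$. The translation by $\beta\in Q$ acts as

$$f(x)w^nT^\nu\mapsto f(x+\eta\beta)\,w^{n+(\nu,\beta)+m\beta^2/2}\,T^{\nu+m\beta}.\tag{7.2}$$

An *$a$-string* of a series is the sum of its terms on a line $\kappa+\mathbb Z\check a$, divided by $T^\kappa$. For $a\in\Phi$, the $a$-strings of an $s_a$-invariant element of $\mathcal D^\circ$ are Laurent polynomials in $t_a$.

For $m\ge1$ let $\Theta_m$ be the space of $F\in\mathcal D^\circ$ with entire coefficients such that

1. $\Delta^{-m}F$ is periodic;
2. $F$ is $\hat W$-invariant at level $m$;
3. for each $a\in\Phi$ every $a$-string of $F$ vanishes to order at least $m$ on the locus $a(x)=0$, $t_a=1$.

Set $\Theta_0=\mathbb C((w))$.

**Theorem 7.1.** *We have $\Theta_m\subset F_0^m\,\mathcal C^\circ$ for $m\ge1$. The ring $\bigoplus_{m\ge0}\Theta_m$ is a polynomial ring over $\mathbb C((w))$ in generators $F_0,F_1,\dots,F_r$ of degrees $1,m_1,\dots,m_r$. For $i\ge1$ the generator $F_i$ can be chosen with leading term $\Delta^{m_i}A^\circ_{\varpi_i}T^{\varpi_i}$, without negative powers of $w$, and convergent for small $|w|$.*

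We apply Proposition 5.1 to the group $\hat W$ acting at level $m\ge1$. The objects $\mathcal O_\alpha$, $\mathcal B_\alpha$, $Z_\kappa$, $A_\kappa$ are replaced by

$$\mathcal O_\alpha^\circ,\qquad E^m\mathcal B_\alpha^\circ,\qquad F_0^mZ^\circ_\kappa,\qquad\Delta^mA_\kappa^\circ=\pm\prod_{b\in\Phi}\theta\bigl(b(x)\bigr)^{m-\langle\kappa,b\rangle}.\tag{7.3}$$

Periodicity and admissibility are understood accordingly.

**Lemma 7.2.** *The data (7.3) have properties* (A)–(D).

*Proof.* Property (A) follows from Lemma 6.1 b). For (B), note that $F_0^mZ_\kappa^\circ$ is $E^m$ times the limit of the regular family $(E^{-1}D_0)^mZ_\kappa$. This family is $\alpha$-admissible by the proof of Theorem 2.3, so Lemma 6.1 c) applies.

Consider (C). For $\kappa=(n,\nu)$ the functions $\Delta^mA^\circ_\kappa$ and $\Delta(x+\eta\nu/m)^m$ have the same multipliers. So $s_a$ preserves periodicity by (7.1).

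An affine root $b$ lies in $\Phi$ if and only if both $b$ and $\delta-b$ are positive. Hence a simple reflection $s_a$ permutes the pairs $\{\alpha,\delta-\alpha\}$ with $\alpha\ne|a|$. This defines $\alpha'$ and gives the statement about $N_\alpha$. If $\langle\kappa,a\rangle=0$, the exponents of $\theta(a)$ and $\theta(\delta-a)$ in (7.3) are $m$ and $0$, and the other factors are permuted. So $\Delta^mA_\kappa^\circ T^\kappa$ is fixed.

By (7.1), at level one $s_a$ sends a series $L_\nu[f]$ for the root $\alpha$ to a series $-w^nL_{\nu'}[f\circ s_{|a|}]$ for the root $\alpha'$. In particular, the series $L_\nu[u]$ go to series of the same kind, up to signs and powers of $w$. Each $L_\nu[u]$ is $E$ times a unit of $\mathcal B^\circ_\alpha$. By (3.2) and Lemma 6.1 a), the space $E^m\mathcal B_\alpha^\circ$ consists of sums of products of total level $m$ of powers of $w$, series $L_\nu[f]$ and series $L_\nu[u]^{-1}$. Therefore $s_a$ maps it into the corresponding space for $\alpha'$. Since $s_a$ is an involution, the map is onto.

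Consider (D). Set $E_a=E$ if $a=\alpha$, and $E_a=L_\varepsilon[u]$ if $a=\delta-\alpha$. For $a=\alpha$ the required elements are the limits of those in Corollary 3.4, multiplied by $E^m$.

For $a=\delta-\alpha$ we repeat the construction with the two reflections interchanged. We have

$$E_a=T^\varepsilon\sum_{n\in\mathbb Z}(u+\eta+2n\eta)\,t_\alpha^{n^2}\,t_a^{n^2+n}.$$

So each ratio $L_\nu[f]/E_a$ is a monomial times a power series in $t_\alpha$ whose coefficients are Laurent polynomials in $t_a$. It is $s_a$-invariant at level zero.

The ratios $L_\varepsilon[f]/E_a$ start with arbitrary $s_a$-invariant functions from $\mathcal O^\circ_\alpha$. The ratios $L_0[u]/E_a$ and $L_0[u^3]/E_a$ start with $u(u+\eta)^{-1}T^{-\varepsilon}$ and $u^3(u+\eta)^{-1}T^{-\varepsilon}$. Any $\varphi\in\mathcal O_\alpha^\circ$ equals $\varphi_0+u^2\varphi_1$ with $s_a$-invariant $\varphi_0,\varphi_1\in\mathcal O_\alpha^\circ$. Combining these ratios as in (3.2) and multiplying by $E_a^m$ we get the required elements. $\square$

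**Lemma 7.3.** *If $\kappa$ is dominant at level $m$, then $\Theta_m\cap F_0^m\mathcal C^\circ$ contains an element starting with $\Delta^mA^\circ_\kappa T^\kappa$.*

*Proof.* Proposition 5.1 gives $F\in F_0^m\mathcal C^\circ$ which starts with this term and satisfies conditions 1 and 2. By admissibility, formula (3.2) and periodicity, the coefficients of $F$ can have poles only at $x_\alpha\in\{0,-\eta\}+\mathbb Z+\tau\mathbb Z$, $\alpha>0$. By (7.2) every translate of a coefficient by $\eta Q$ is again a coefficient. Hence the coefficients are entire.

By invariance it suffices to check condition 3 for a simple root $a$. Let $\alpha=|a|$ and

$$\mathcal R=\mathcal O_\alpha^\circ\bigl[t_a^{\pm1},\,(1-t_a)/a(x)\bigr].$$

The $a$-strings of $L_\nu[f]$ vanish at $a(x)=0$, $t_a=1$, by $s_a$-invariance at level one. So they lie in $a(x)\mathcal R$. Up to a sign and a monomial, $E_a/a(x)$ is a power series in $t_{\delta-a}$ over $\mathcal R$ with constant term $1$. The elements constructed for (D) are $E_a^m$ times polynomials in $w^{\pm1}$ and the ratios $L_\nu[f]/E_a$. Hence their $a$-strings lie in $a(x)^m\mathcal R$, and vanish to order at least $m$.

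On a given line parallel to $\check a$ choose $\kappa'$ with $\langle\kappa',a\rangle\le0$. The subtraction procedure from the proof of Proposition 5.1 shows that $F$ agrees on $\kappa'-N_\alpha$ with a finite sum of the elements constructed for (D). Both series are $s_a$-invariant, so they agree on the whole line. $\square$

*Proof of Theorem 7.1.* Let $F\in\Theta_m$ have leading term $F_\kappa T^\kappa$. By invariance $\kappa$ is dominant. For $a\in\Phi$ the number $k=\langle\kappa,a\rangle$ lies between $0$ and $m$. The $a$-string through $\kappa$ is a polynomial in $t_a$ of degree $k$. Write it as $\sum_{i=0}^kf_i(x)(1-t_a)^i$.

By condition 3 the function $f_i$ is divisible by $a(x)^{m-i}$. So $F_\kappa=\sum f_i$ is divisible by $a(x)^{m-k}$. By (7.3) and (1.1), $F_\kappa$ is a constant multiple of $\Delta^mA^\circ_\kappa$. Removing leading terms by means of Lemma 7.3 we get $\Theta_m\subset F_0^m\mathcal C^\circ$.

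The same argument shows that any elements of $\Theta_m$ with leading terms $\Delta^mA_\lambda^\circ T^\lambda$, one for each dominant coweight $\lambda$ with $(\tilde\alpha,\lambda)\le m$, form a basis over $\mathbb C((w))$. Take $F_i$ from Lemma 7.3 with $m=m_i$ and $\kappa=(0,\varpi_i)$. The monomials of degree $m$ in $F_0,\dots,F_r$ are then such a basis. So the ring is polynomial.

It remains to arrange convergence. By condition 1 and (7.2), the space $\Theta_m$ lies in the $\mathbb C((w))$-span of finitely many series

$$\sum_{\beta\in Q}f(x+\eta\beta)\,w^{(\nu,\beta)+m\beta^2/2}\,T^{\nu+m\beta}.$$

Here $\nu$ runs over representatives of $P/mQ$, and $f$ runs over a basis of the entire functions with the multipliers of $\Delta^mA^\circ_\nu$. Locally uniformly in $x$ we have $|f(x+\eta\beta)|\le C'e^{C\beta^2}$ with $C$ independent of $x$. So these series converge for small $w\ne0$.

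Inside their span, $\Theta_m$ is cut out by invariance under $W$ and by condition 3. These are linear equations whose coefficients are convergent Laurent series in $w$. Hence $\Theta_m$ has a basis of convergent series. Expand $F_i$ in such a basis and truncate the coefficients at a sufficiently high power of $w$. This keeps the leading term and creates no negative powers of $w$. $\square$

*Proof of Theorem 2.4.* Set $h_i=F_i/F_0^{m_i}$. Since $F_0=\Delta+O(w)$, the expansion of $h_i$ in $\mathcal D^\circ$ is its Taylor series in $w$. It is $W$-invariant. By conditions 1 and 2 and formula (7.2), the function $h_i$ is $\Omega$-periodic.

By Theorem 7.1 and Corollary 6.3 the functions $h_i$ are in involution. At $w=0$ they are Laurent polynomials with leading terms $A_{\varpi_i}^\circ e^{2\pi i(\varpi_i,y)}$. So their Jacobian with respect to $y$ is not identically zero for $w=0$, and hence for small $w$.

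Write $h_i=\sum c_\kappa Z^\circ_\kappa$, where $\kappa\in\operatorname{supp}h_i+\Gamma$. For generic $\gamma$ apply Proposition 5.1, for the group $W$, to the regular family $\sum c_\kappa Z_\kappa$. Each correcting constant has the form $-(X-s_aX)_\kappa/A_\kappa$, where $X$ is the series obtained so far. By induction this constant is a regular function of $\gamma$, and it vanishes at $\gamma=0$ because $X^\circ=h_i$ is $W$-invariant. The result is a regular family $H_i\in\mathcal A$ with leading term $A_{\varpi_i}T^{\varpi_i}$ and classical limit $h_i$. $\square$

## Appendix. Interpolation on Hessenberg graphs

Let $R'\subset\mathfrak h_{\mathbb R}$ be a reduced root system, possibly reducible and not spanning, with Weyl group $W'$. Let $\rho,\mu\in\mathfrak h_{\mathbb R}$, where $\rho_\alpha\ne0$ for all $\alpha\in R'$. Set $I=\{\alpha\in R'\mid0<\rho_\alpha<1\}$.

Consider families of holomorphic germs $\psi_g$ at $0\in\mathfrak h$ indexed by a subset of $W'$. Call a family *compatible* if $\psi_g(h)=\psi_{s_\alpha g}(h)$ on the hyperplane $(\alpha,gh)=0$, whenever $\alpha\in I$ and both indices belong to the subset.

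**Lemma A.1.** *Any compatible family indexed by $\Sigma=\{g\in W'\mid(\rho,g\mu)<(\rho,\mu)\}$ extends to a compatible family indexed by $W'$.*

*Proof.* Choose $\mu'$ near $\mu$ such that the numbers $\phi(g)=(\rho,g\mu')$ are distinct and $\Sigma$ is an initial segment of $W'$ in the order given by $\phi$.

Take as positive the roots with $\rho_\alpha>0$. Then $I$ is a lower ideal of positive roots. Let $\mathcal X$ be the regular semisimple Hessenberg variety attached to $I$ in the flag variety of type $R'$. By [DPS] it is smooth of dimension $|I|$, is stable under the maximal torus, and contains all its fixed points.

Label the fixed point $g^{-1}B$ by $g$. The tangent weights of $\mathcal X$ at this point are, up to a common sign, the forms $h\mapsto(\alpha,gh)$, $\alpha\in I$. The invariant curve corresponding to $\alpha$ joins $g$ to $s_\alpha g$. Therefore the restrictions of any equivariant cohomology class to the fixed points form a compatible family of polynomials, cf. [GKM].

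For the Kähler form defined by $\rho$, the numbers $\phi(g)$ are the critical values of a generic component of the moment map. This Morse function is equivariantly perfect [Ki]. So for each fixed point there is an equivariant class which vanishes at all lower fixed points and restricts at the given one to the product of the weights of the descending directions. We obtain compatible families $p^g$ on $W'$ such that

$$p^g_{g'}=0\quad\text{for }\phi(g')<\phi(g),\qquad p^g_g(h)=\prod_{\alpha\in I,\ \phi(s_\alpha g)<\phi(g)}(\alpha,gh).$$

Let $\psi$ be a compatible family on $\Sigma$, and let $g$ be the lowest index with $\psi_g\ne0$. By compatibility $\psi_g$ is divisible by each factor of $p_g^g$. These factors are pairwise nonproportional, so $\psi_g=q\,p_g^g$ with a holomorphic germ $q$. Subtract $q\,p^g$ from $\psi$ and repeat. In this way $\psi$ is expressed on $\Sigma$ as a combination of the families $p^g$, and this combination is defined on all of $W'$. $\square$
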